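\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\cl}[1]{\left\lceil #1\right\rceil}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title{Integers with several divisors in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integers with $r$ divisors in an interval $(y,z]$ of length about $y/(\log y)^\beta$, beyond the threshold $\beta=\log 4-1$. We find the order of magnitude for every $\beta$ when $r\le4$, and for every $r$ when $\beta\le10$. We also find it for all $r$ and $\beta$ when divisors that differ only in small primes are identified. Without this identification the formula fails for large $r$, and the problem contains a question of Ruzsa.
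\end{abstract}

\maketitle

\section{Introduction}

Let $H_r(x,y,z)$ be the number of integers $n\le x$ with exactly $r$ divisors in $(y,z]$, and let $H_r^*(x,y,z)$ be the number with at least $r$. We wish to find their orders of magnitude when $z$ is close to $y$. Write
$$
z=e^\eta y,\quad \eta=(\log y)^{-\beta},\quad L=\log\log y,\quad \alpha=\frac{1+\beta}{\log 2},\quad K=\alpha L,
$$
so that $2^K=\eta^{-1}\log y$, and put
$$
Q(\alpha)=\alpha\log\alpha-\alpha+1,\qquad M_0=\frac1{(\log y)^{Q(\alpha)}\sqrt L}.
$$
In 1984, Tenenbaum \cite{T84} showed that $H_1^*$ changes its behavior at $\beta=\log4-1$. Ford \cite{F} determined the order of $H_1^*$ for all $x,y,z$, and the order of $H_1$ for $z\le x^{1/2-\eps}$. His proofs depend on the probability that an empirical distribution function, that of the numbers $\log\log p$ with $p\mid n$, stays on one side of a line. This application was the motive for his sharp estimate of that probability in \cite{Fsm}.

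For fixed $r\ge2$ and $y\le x^{1/2-\eps}$, the results of Ford \cite{F} and of Ford and Tenenbaum \cite{FT} give
\be\label{known}
H_r(x,y,z)\asymp \beta xM_0\qquad (1/L\le\beta\le\log4-1).
\ee
Ford, Gabdullin and Pratt \cite{FGP} have recently estimated $H_r^*(x,y,2y)$ uniformly in $r$. In the shorter intervals with $\beta>\log4-1$, one has $H_1\asymp\eta x$ and $H_r=o(H_1)$ for $r\ge2$ (see \cite{T87,FT}), but we have not found the order of $H_r$ in the literature. This range is our subject.

Define integers $s,t$ and $\kappa_r$ by
\be\label{kappa}
r=2^{s-1}+t,\qquad 1\le t\le 2^{s-1},\qquad \kappa_r=4s-2\cl{\log_2t},
\ee
where $\log_2$ is the logarithm to base 2. Let
$$
M_r=M_0+S_r,\qquad S_r=\frac{\eta^{s+1}}{(\log y)^{s+2}}\sum_{0\le k\le K}\frac{(\kappa_rL)^k}{k!}.
$$
When $\alpha\ge\kappa_r$ we have $S_r\asymp\eta^{s+1}(\log y)^{\kappa_r-s-2}$. Throughout the paper we fix $r\ge2$, $B\ge1$ and $0<\eps\le\frac1{10}$, and assume that
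\be\label{range}
y_0(r,B,\eps)\le y\le x^{1/2-\eps},\qquad \log4-1\le\beta\le B.
\ee
In particular $\alpha\ge2$. Constants implied by $O$, $\ll$ and $\asymp$ may depend on $r$, $B$ and $\eps$, and $o(1)$ refers to $y\to\infty$.

\begin{thm}\label{main}
Uniformly in the range \eqref{range},
$$
xM_r\ll H_r(x,y,z)\le H_r^*(x,y,z)\ll xM_r+x\eta^3(\log y)^\eps.
$$
If $r\le4$, or if $r$ is arbitrary and $\beta\le10$, then
$$
H_r(x,y,z)\asymp H_r^*(x,y,z)\asymp xM_r.
$$
\end{thm}

In particular, $H_r\asymp xM_0$ for all $r\ge5$ when $\beta\le10$. For $r\le4$ and fixed $\beta$, we have $H_r\asymp xM_0$ below a second threshold $\beta_r$, and a different law above it:
$$
\begin{array}{c|c|c}
r&\beta_r&\text{order of $H_r/x$ for $\beta>\beta_r$}\\ \hline
2&4\log2-1=1.772\ldots&\eta^2\log y\\
3&8\log2-1=4.545\ldots&\eta^3(\log y)^4\\
4&8.905\ldots&\eta^3(\log y)^2
\end{array}
$$
Here $\beta_4$ is the larger root of $Q(\alpha)=3\beta-2$. Independent divisors would give $\eta^4$ in the last line. The exponent 3 comes from quadruples with $d_1d_4=d_2d_3$.

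The error term in Theorem \ref{main} is caused by small primes alone. Put $w=\exp(L^2)$, and call two divisors \emph{equivalent} if their ratio involves only primes $p\le w$. Let $H_r^\flat(x,y,z)$ be the number of $n\le x$ with at least $r$ pairwise inequivalent divisors in $(y,z]$. For this function we have a complete answer.

\begin{thm}\label{flat}
For every $r\ge2$, uniformly in the range \eqref{range},
$$
H_r^\flat(x,y,z)\asymp xM_r.
$$
\end{thm}

For large $\beta$, the power of $\eta$ is thus $1+\cl{\log_2r}$, and the power of $\log y$ depends on the binary expansion of $r-1$. For $r=5,6,7,8$ the order of $H_r^\flat/x$ is $\eta^4(\log y)^j$ with $j=7,5,3,3$, respectively.

We do not determine the order of $H_r$ itself when $r\ge5$ and $\beta>10$. Our last theorem shows that some restriction is needed, and that the rest of the problem is Diophantine. Ruzsa asked whether, for each $\delta>0$, an integer $N$ has only $O_\delta(1)$ divisors in $[\sqrt N,\sqrt N+N^{1/2-\delta}]$; see Erd\H os and Rosenfeld \cite{ER} and Letendre \cite{Le}. The recent preprint \cite{arcs} derives an affirmative answer from an inequality of $abc$ type in several variables.

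\begin{thm}\label{dioph}
{\rm(i)} If $\beta\ge1$, then $H_{20}^*\gg x\eta^{11/2}(\log y)^{-2}$, and $H_r^*\gg x\eta^{C\sqrt{\log r\log\log r}}$ for all large $r$, with $C$ absolute. Hence, for $17\le r\le20$ and for all large $r$, the bound $H_r^*\ll xM_r$ is false when $\beta$ is large in terms of $r$.

{\rm(ii)} Suppose that for every $A$ there are $r$ and $\beta\ge1$ such that $H_r^*(y^3,y,z)\ll y^3\eta^A$ as $y\to\infty$. Then Ruzsa's question has an affirmative answer.
\end{thm}

Since $Q(\alpha)/\beta\to\infty$, the hypothesis of (ii) would follow if $H_r^*\ll xM_0$ held for every $\beta$ and all $r\ge r_0(\beta)$.

For the proofs, we attach to each prime factor of $n$ the vector in $\{0,1\}^r$ that records which of the $r$ divisors it divides. If these vectors span a space of large dimension, the count is $O(xM_0)$. If the dimension is small, the count is governed by an extremal problem on the cube, whose solution is $\kappa_r$. The barrier of \cite{F,Fsm} appears in Lemmas \ref{highrank} and \ref{construct}. Its slope differs there from the mean density of the prime factors, so exponential bounds suffice.

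Several devices are borrowed. The flags in Section \ref{sec:rank} are modeled on those of Ford, Green and Koukoulopoulos \cite{FGK}. The argument near $\beta=\log4-1$ follows the division into cases in \cite{FT}. The lower bound extends the use of isolated divisors in \cite{F}. The splitting in Lemma \ref{cube} follows Kupavskii and Weltge \cite{KW}; see also \cite{GJ} for related questions. Equal power sums were used to produce close divisors in \cite{ER}, and close lattice points in \cite{CG}.

\section{Affine functions on the cube}

An affine subspace of dimension $j$ contains at most $2^j$ points of $\{0,1\}^m$, because some $j$ coordinates determine its points. For $A\subseteq\{0,1\}^s$, let $\mathcal B(A)$ be the set of affine functions on $\RR^s$ that take only the values 0 and 1 on $A$.

\begin{lem}\label{cube}
If $s\ge1$, $A\subseteq\{0,1\}^s$ and $|A|=2^{s-1}+t$ with $t\ge1$, then $|\mathcal B(A)|\le4s-2\cl{\log_2t}$.
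\end{lem}

\begin{proof}
The case $s=1$ is clear, and we use induction. Split $A$ into $A_0$ and $A_1$ according to the last coordinate $\xi_s$, and suppose by symmetry that $|A_0|\ge|A_1|$. Then $|A_0|=2^{s-2}+t_0$ with $t_0\ge t/2$. Let $b$ be the dimension of the affine hull of $A_1$, so that $t\le|A_1|\le2^b$. Regard $A_0$ as a subset of $\{0,1\}^{s-1}$.

Two members of $\mathcal B(A)$ with the same restriction to $\xi_s=0$ differ by a multiple of $\xi_s$. Evaluating them on $A_1$ shows that they are $g$ and $g+\xi_s$, where $g$ vanishes on $A_1$. Hence
$$
|\mathcal B(A)|\le|\mathcal B(A_0)|+|\mathcal B_*|,\qquad \mathcal B_*=\{g\in\mathcal B(A):g=0\text{ on }A_1\}.
$$
The set $\mathcal B_*$ lies in a vector space of dimension $s-b$, and its members are determined by their values on $A$. So $|\mathcal B_*|\le2^{s-b}$.

If $b=s-1$, the induction is completed by $\cl{\log_2t_0}\ge\cl{\log_2t}-1$. If $b=s-2$, it is completed by $t_0\ge t$. If $b\le s-3$, then $t_0>2^{s-3}$ and so $|\mathcal B(A_0)|\le2s$. Thus $\mathcal B(A_0)$ consists of $0$, $1$, $\xi_i$ and $1-\xi_i$ for $i<s$. A member of $\mathcal B_*$ is determined by its restriction to $\xi_s=0$, and that restriction must be constant on $A_1$. At most $s-1-b$ of $\xi_1,\ldots,\xi_{s-1}$ are constant on $A_1$. Therefore $|\mathcal B_*|\le2(s-b)$ and $|\mathcal B(A)|\le4s-2b$, which is enough.
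\end{proof}

Call a linear subspace $V\subseteq\RR^m$ \emph{admissible} if it is spanned by points of $\{0,1\}^m$ and contains $\one=(1,\ldots,1)$. For an affine subspace $W$, write $c(W)=|W\cap\{0,1\}^m|$.

\begin{lem}\label{space}
Let $V\subseteq\RR^m$ be admissible, $h=\dim V$ and $c=c(V)$.
\begin{enumerate}
\item If $W\subseteq V$ is an affine subspace of dimension $j$ with $c(W)\ge2$, then $c-c(W)\ge2(h-j)$.
\item The $m$ coordinates define at most $2^{h-1}$ distinct functions on $V$.
\item Suppose that $m=r$ and that the coordinates are distinct on $V$. With the notation \eqref{kappa}, we have $h\ge s+1$. If $h=s+1$ then $c\le\kappa_r$, and if $h=s+2$ then $c-\kappa_r\le\frac58\cdot2^h$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Omega=V\cap\{0,1\}^m$ spans $V$ affinely and is invariant under $v\mapsto\one-v$. Let $W'$ be the affine hull of $W$ and $\frac12\one$. The points of $\Omega\setminus W'$ fall into pairs with midpoint $\frac12\one$, so there are at least $2(h-\dim W')$ of them. If $W'\ne W$, then $\dim W'=j+1$, and $W'\setminus W$ contains the reflections of the $c(W)\ge2$ points of $\Omega\cap W$. This proves (i).

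Choose a basis $\one,v_1,\ldots,v_{h-1}$ of $V$ from $\Omega$, and associate to the $i$th coordinate the point $(v_1(i),\ldots,v_{h-1}(i))\in\{0,1\}^{h-1}$. This proves (ii), and gives $h\ge s+1$ in (iii). If $A$ is the set of these points, then $\Omega$ embeds in $\mathcal B(A)$. So the case $h=s+1$ follows from Lemma \ref{cube}.

Finally let $h=s+2$, and suppose that $c>\frac58\cdot2^h$. Using $h$ coordinates that determine the points of $V$, regard $\Omega$ as a subset of $\{0,1\}^h$. The zero function, the $r$ coordinates, and the complements $1-g$ of these functions $g$ are $2r+2$ distinct members of $\mathcal B(\Omega)$. Lemma \ref{cube} gives $r\le h+1$, and it gives $r\le h$ if $c>\frac34\cdot2^h$. Since also $h\le r$, the only possibilities for $(r,h,\kappa_r)$ are $(4,4,6)$, $(5,5,12)$ and $(6,5,10)$, and $c\le24$ in the last one. In each case $c-\kappa_r\le\frac58\cdot2^h$.
\end{proof}

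\section{Estimates for exponential series and small primes}

Let $P^+(n)$ and $P^-(n)$ be the largest and smallest prime factors of $n$. Let $\omega(n)$ be the number of distinct prime factors, $\tau(n)$ the number of divisors, and $v_p$ the $p$-adic valuation. Besides the estimates of Mertens, we use the following standard facts (see \cite[\S2]{F}). For $\eta\ll\xi\ll1$,
\be\label{BT}
\sum_{T<p\le Te^\xi}\frac1p\ll\frac{\xi}{\log T}\qquad(T\gg w),
\ee
and the reverse inequality holds when $\log T\gg\log y$. Also
\be\label{rough}
\#\{1<n\le T:P^-(n)>z\}\ll\frac{T}{\log y},
\ee
and the reverse inequality holds when $T\ge2z$. Define
$$
E(\lambda)=\sum_{0\le k\le K}\frac{\lambda^k}{k!},\qquad F(c,h)=\frac{2^{-hK}E(cL)}{\log y}.
$$
Then $S_r=F(\kappa_r,s+1)$. Note that $F(c,h)$ increases with $c$, and that $F(2^h,h)$ decreases as $h$ increases.

\begin{lem}\label{series}
Suppose that $1\le c\ll1$.
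\begin{enumerate}
\item $F(c,h)\le\eta^h(\log y)^{c-h-1}$, and the two sides have the same order if $\alpha\ge c$.
\item $E(cL)\gg c^KM_0\log y$, and the two sides have the same order if $c\ge\alpha+\frac1{20}$.
\item $0\le E'(\lambda)/E(\lambda)\le1$ for $\lambda\ge0$, and $E'(\lambda)/E(\lambda)\ge\min(1,\alpha/c)-o(1)$ for $0\le\lambda\le cL$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E(cL)\le e^{cL}$, and $E(cL)\gg e^{cL}$ if $K\ge cL$, which gives (i). Let $k=\fl K$. By Stirling's formula, $L^k/k!\asymp M_0\log y$. If $c\ge\alpha+\frac1{20}$, the terms of $E(cL)$ grow geometrically, and (ii) follows. Lastly,
$$
\frac{E'(\lambda)}{E(\lambda)}=1-\Big(\sum_{j=0}^{k}\frac{k(k-1)\cdots(k-j+1)}{\lambda^j}\Big)^{-1}.
$$
This decreases with $\lambda$. At $\lambda=cL$, the $j$th term is $(\alpha/c)^j+o(1)$ for each fixed $j$, which proves (iii).
\end{proof}

The next two lemmas show that multiplicative coincidences among the small primes are rare. Both use the bound
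\be\label{tausum}
\sum_{P^+(n)\le w}\frac{\tau(n)^C}{n}\le L^{O_C(1)}.
\ee

\begin{lem}\label{near}
Fix a positive integer $C$. Let $\NN(C)$ be the set of $n$ with $P^+(n)\le w$ for which there is a positive rational $\rho\ne1$ with $|\log\rho|\le C\eta$ and $|v_p(\rho)|\le Cv_p(n)$ for all $p$. Then
$$
\sum_{n\in\NN(C)}\frac{\tau(n)^C}{n}=o(1).
$$
\end{lem}

\begin{proof}
Let $R=\exp(\sqrt L)$. The $n$ divisible by the square of a prime $p>R$ contribute at most $L^{O(1)}/R$.

Suppose next that $v_p(\rho)\ne0$ for some $p>R$, where $n=pn'$ and $p\nmid n'$. Given $n'$, there are $O(\tau(n')^{2C})$ choices for the exponents of $\rho$. Each choice confines $\log p$ to an interval of length $O(\eta)$, over which $\sum1/p\ll\eta+1/R$. So these $n$ contribute at most $L^{O(1)}/R$.

In the remaining case $\rho$ involves only primes $p\le R$. Its numerator and denominator are $\gg1/\eta$. Hence the part $n'$ of $n$ composed of these primes is $\gg\eta^{-1/C}$. Inserting the weight $(n'\eta^{1/C})^{1/\log R}\gg1$ bounds the contribution by $L^{O(1)}\exp(-\beta\sqrt L/C)$.
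\end{proof}

Put $Z=\exp(L^4)$.

\begin{lem}\label{triple}
For $\nu=2,3$, let $\NN_\nu$ be the set of $n\le Z$ with $P^+(n)\le w$ that have $\nu$ distinct divisors whose ratios are all at most $e^\eta$. Then
$$
\sum_{n\in\NN_\nu}\frac{\tau(n)^r}{n}\ll\eta^{\nu-1}(\log y)^\eps.
$$
\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{tausum}, it is enough to prove that $\sum_{n\in\NN_\nu}1/n\le\eta^{\nu-1}L^{O(1)}$.

Call $ab$ the height of a reduced fraction $a/b$. If two distinct fractions of heights $T,T'$ have bounded ratio, their logarithms differ by $\gg(TT')^{-1/2}$. Fix a fraction $\rho_0$, and consider the fractions $\rho\ne\rho_0$ with $|\log(\rho/\rho_0)|\le\eta$ whose height is at least that of $\rho_0$. Each has height $\gg1/\eta$. The number with height in $(T,2T]$ is therefore $O(\eta T)$. So the reciprocals of the heights not exceeding $Z$ have sum $O(\eta\log Z)$. Taking $\rho_0=1$, and $\rho$ the ratio of the two divisors, settles the case $\nu=2$, since the height of $\rho$ divides $n$.

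For three divisors $e_1,e_2,e_3$ with greatest common divisor $g$, put $b_i=(e_j,e_k)/g$ and $a_i=e_i/(gb_jb_k)$, where $\{i,j,k\}=\{1,2,3\}$. Comparing exponents at each prime shows that the $a_i$ are integers, that $(a_i,b_i)=1$, and that $a_1a_2a_3b_1b_2b_3$ divides $n$. The fractions $a_i/b_i=e_i/(gb_1b_2b_3)$ are distinct and have ratios at most $e^\eta$. Taking $\rho_0$ to be one of least height, we obtain $\sum1/n\ll\eta^2(\log Z)^5$.
\end{proof}

\section{Divisors of a given rank}\label{sec:rank}

Write $n=n_0n_1n_2$, where the prime factors of $n_0$, $n_1$ and $n_2$ lie in $[2,w]$, $(w,z]$ and $(z,\infty)$, respectively. Call $n\le x$ \emph{regular} if
$$
n>x/\sqrt y,\qquad n_0\le Z,\qquad n_1\text{ is squarefree},\qquad \omega(n_0n_1)\le K.
$$

\begin{lem}\label{regular}
All but $O(xM_0)$ integers $n\le x$ are regular.
\end{lem}

\begin{proof}
The first three conditions fail for $O(xL^2/w)$ integers; for the second, insert the weight $(n_0/Z)^{1/\log w}$. This is acceptable, since $M_0\ge(\log y)^{-O(1)}$. The number of other $n$ with $\omega(n_0n_1)>K$ is
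$$
\ll\frac{x}{\log y}\sum_{\substack{P^+(a)\le z\\ \omega(a)\ge K-1}}\frac1a\le\frac x{\log y}\sum_{k\ge K-1}\frac{(L+O(1))^k}{k!}\ll xM_0.
$$
When $n_2>1$, the first inequality comes from \eqref{rough}. When $n_2=1$, it comes from $\log y\le\sum_{p^\nu\|n}\log p^\nu$, on writing $n=ap^\nu$ and using $\sum_{p^\nu\le T}\log p^\nu\ll T$.
\end{proof}

Let $n$ be regular, and let $d_1,\ldots,d_m$ be divisors of $n$ in $(y,z]$, where $1\le m\le r$. Write $d_i=e_ig_i$ with $e_i\mid n_0$ and $g_i\mid n_1$, and put $\log\bfe=(\log e_1,\ldots,\log e_m)$. The \emph{factors} of $n$ will mean the primes dividing $n_1$, together with $n_2$ if $n_2>1$. For a factor $q$, let $v(q)\in\{0,1\}^m$ have $i$th coordinate 1 when $q\mid g_i$. Thus $v(n_2)=0$, and
\be\label{window}
\sum_qv(q)\log q=(\log y)\one-\log\bfe+O(\eta).
\ee
Let $V$ be the linear span of the $v(q)$. We call $h=\dim V$ the \emph{rank} of the divisors. By \eqref{window}, the distance from $\one$ to $V$ is $o(1)$. There are only finitely many possible $V$, so $\one\in V$ and $V$ is admissible. It follows that
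\be\label{dist}
\operatorname{dist}(\log\bfe,V)\ll\eta.
\ee

Let $q_0$ be the largest factor. Having chosen $q_0,\ldots,q_j$, let $W_j$ be the affine hull of $v(q_0),\ldots,v(q_j)$, and let $q_{j+1}$ be the largest factor with $v(q_{j+1})\notin W_j$. The process ends either with $W_h=V$, or with a hyperplane $W_{h-1}$ of $V$ that does not contain 0. Call the second case \emph{degenerate}.

The factors with $v(q)=v(q_0)$ either all divide $g_1$ or are all prime to $g_1$. Both $g_1$ and $n_1n_2/g_1$ exceed $y^{1/3}$. Hence $q_1$ exists, and
\be\label{q1}
\prod_{q\le q_1}q>y^{1/3}.
\ee
For $1<q\le z$ put $u(q)=\fl{\log(\log z/\log q)}$, and let $U=u(w)\sim L$. Set $u_j=u(q_j)$, with $u_0=0$ if $q_0=n_2$. In the degenerate case, set $u_h=U$ and $W_h=V$. Then $0\le u_0\le\cdots\le u_h\le U$. The \emph{type} of the divisors is $(W_0,\ldots,W_h;u_0,\ldots,u_h)$.

Given a type, write $c=c(V)$, $c_j=c(W_j)$ and $c_{-1}=0$. For primes $p\le z$, put
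$$
c(p)=c-\sum_{j:\,u_j>u(p)}(c_j-c_{j-1}).
$$
If $u(p)<u_j$, then $v(p)\in W_{j-1}$, where $W_{-1}$ is empty. So a prime $p\mid n_1$ has at most $c(p)$ possible vectors $v(p)$. Also $c(p)=c$ for $p\le w$.

\begin{lem}\label{master}
Fix a type. Let $\frac12\le f(p)\le2$ for $p\le z$, put $f(n)=\prod_{p\mid n_0n_1}f(p)$, and let
$$
\Phi=\frac{2^{-hK}x}{\log y}\exp\Big(1.01\sum_{j=0}^hu_j-\frac{e^{u_1}}4\Big)E\Big(\sum_{p\le z}\frac{c(p)f(p)}p\Big).
$$
\begin{enumerate}
\item The sum of $f(n)$, over the regular $n$ having divisors of this type with $\log\bfe\in V$, is $O(\Phi)$.
\item Let $f=1$, and let $\NN$ be a set of positive integers. The number of regular $n$ with $n_0\in\NN$ having divisors of this type is $O(\Phi\sum_{a\in\NN}\tau(a)^r/a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict $n$ to $(X/2,X]$, where $X=x/2^i$, and insert the weight $X/n\ge1$. Fix $n_0$, $\bfe$, the vectors $v(q_j)$, the factors other than the $q_j$, and their vectors. Fix also whether $q_0=n_2$. We first sum over the $q_j$.

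In the degenerate case the $h$ vectors $v(q_j)$ are linearly independent. So \eqref{window} confines each $\log q_j$ to an interval of length $O(\eta)$. Otherwise, the $h+1$ vectors $(1,v(q_j))$ are linearly independent. Then \eqref{window} and $n\in(X/2,X]$ confine each $\log q_j$ to an interval of bounded length. Choose $j^*$ so that the $v(q_j)$ with $j\ne j^*$ form a basis of $V$, taking $j^*=0$ if $q_0=n_2$. Once $q_{j^*}$ is given, each other $\log q_j$ lies in an interval of length $O(\eta)$. By \eqref{BT} and \eqref{rough}, in both cases
$$
\sum\prod_j\frac1{q_j}\ll\frac{\eta^h}{(\log y)^{h+1}}\exp\Big(1.01\sum_{j=0}^hu_j\Big).
$$
In the degenerate case we have used $e^{1.01U}\ge\log y$.

Let $\sigma=e^{u_1}/\log z$. We have $p^\sigma\le e$ when $u(p)\ge u_1$. By \eqref{q1},
$$
1\ll\exp(-e^{u_1}/4)\prod p^\sigma,
$$
where the product is over the primes $p\mid n_1$, other than the $q_j$, with $u(p)\ge u_1$. Insert this weight too. Since $\sum_{u(p)\ge u_1}(p^\sigma-1)/p\ll1$, the sum over sets of $k_1$ other primes and their vectors is at most $\Lambda_1^{k_1}/k_1!$, where
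$$
\Lambda_1=\sum_{w<p\le z}\frac{c(p)f(p)}p+O(1).
$$
There are at most $\tau(n_0)^r$ choices for $\bfe$, and $k_1\le K$. Summing over $X$ and using Lemma \ref{series} (iii) gives (ii).

Now suppose that $\log\bfe\in V$. The space $V$ is defined over $\mathbb Q$, so unique factorization gives $(v_p(e_1),\ldots,v_p(e_m))\in V$ for every $p$. There are $c$ choices for this vector if $p\|n_0$, and at most $(\nu+1)^r$ if $p^\nu\|n_0$. The sum over $\bfe$ and over $n_0$ with $\omega(n_0)=k_0$ is thus at most $\Lambda_0^{k_0}/k_0!$, where $\Lambda_0=\sum_{p\le w}cf(p)/p+O(1)$. Summing over $k_0+k_1\le K$ produces $E(\Lambda_0+\Lambda_1)$, and (i) follows from Lemma \ref{series} (iii).
\end{proof}

We next sum over types, with $f=1$. Let $\theta=\min(1,\alpha/c)$, and suppose that
\be\label{cond}
\theta(c-c_j)\ge1.02(h-j)\qquad(1\le j<h).
\ee
We have
$$
\sum_{p\le z}\frac{c(p)}p=cL-\sum_{j=0}^h(c_j-c_{j-1})u_j+O(1).
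$$
By Lemma \ref{series} (iii), with some $\theta'=\theta-o(1)$,
$$
\Phi\ll xF(c,h)\exp\Big(O(u_1)-\frac{e^{u_1}}4+\sum_{j=1}^{h-1}\big(1.01(h-j)-\theta'(c-c_j)\big)(u_{j+1}-u_j)\Big).
$$
Each coefficient in the last sum is at most $-1/200$. Hence \eqref{cond} implies
\be\label{sumPhi}
\sum_{u_0\le\cdots\le u_h}\Phi\ll xF(c,h).
\ee
The number of possible flags $(W_0,\ldots,W_h)$ is bounded.

Let $h_0\ge2$ be the least integer with $2^{h_0}\ge\frac{16}{15}\alpha$.

\begin{lem}\label{lowrank}
Let $V$ be admissible, with $h=\dim V<h_0$ and $c=c(V)$. Consider the regular $n$ having divisors whose associated space is $V$. Those with $\log\bfe\in V$ number $O(xF(c,h))$. Those with $n_0\in\NN$ number $O(xF(c,h)\sum_{a\in\NN}\tau(a)^r/a)$.
\end{lem}

\begin{proof}
Here $c\le2^h<\frac{16}{15}\alpha$, so $\theta\ge\frac{15}{16}$. Thus \eqref{cond} follows from Lemma \ref{space} (i). Apply Lemma \ref{master} and \eqref{sumPhi}.
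\end{proof}

\begin{lem}\label{highrank}
The number of regular $n$ having divisors of rank at least $h_0$ is $O(xM_0)$.
\end{lem}

\begin{proof}
After discarding some divisors, we may assume that $m=h=h_0$ and $V=\RR^h$. Then $c=2^h$, $c_j\le2^j$, and the condition $\log\bfe\in V$ is automatic.

If $h\ge3$, then $\theta>\frac{15}{32}$ and $2^h-2^j\ge3(h-j)$ for $1\le j<h$. If $h=2$ and $\alpha\ge2.05$, then $\theta(c-c_1)=\alpha/2$. In both cases \eqref{cond} holds. By \eqref{sumPhi} and Lemma \ref{series} (ii), the count is $\ll xF(2^h,h)\ll xM_0$.

It remains to treat $h=2$ and $2\le\alpha\le2.05$. For integers $0\le u\le U$, let
$$
J(u)=\#\{p\mid n_1:u(p)<u\}-\tfrac32u+\tfrac12\big(K-\omega(n_0n_1)\big).
$$
For $\lambda>0$ we have $\lambda^{J(u)}=\lambda^{K/2-3u/2}f(n)$, where $f(p)=\lambda^{1/2}$ if $u(p)<u$, and $f(p)=\lambda^{-1/2}$ otherwise.

Suppose first that $J(u)\ge0$ for all $u$. Apply Lemma \ref{master} (i) with $\lambda=2$ and $u=u_2$. Then $c(p)f(p)\le2^{3/2}$ for all $p$. Since $\frac32\log2>1.03$, the number of these $n$ is
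$$
\ll\frac{2^{-3K/2}xE(2^{3/2}L)}{\log y}\sum_{u_0\le u_1\le u_2}\exp\Big(2.02u_1-\frac{e^{u_1}}4-0.02u_2\Big)\ll xM_0.
$$

Suppose instead that $J(u)<0$ for some $u$. Use only one divisor, so that $m=h=1$ and $c=2$. Take $\lambda=0.9$, so that $\lambda^{J(u)}\ge1$, and put $\mu=2\lambda^{-1/2}>2.1$. Then
$$
\sum_{p\le z}\frac{c(p)f(p)}p\le\mu(L-0.1u)+O(1).
$$
By Lemma \ref{series} (iii), the value of $E$ at this sum is $\ll e^{-0.19u}E(\mu L)$. Also $\lambda^{-3u/2}\le e^{0.16u}$. By Lemmas \ref{master} (i) and \ref{series} (ii), the number of these $n$ is
$$
\ll\frac{\mu^{-K}xE(\mu L)}{\log y}\sum_{u\ge0}e^{-0.03u}\ll xM_0.\qedhere
$$
\end{proof}

\section{Integers with exactly $r$ divisors}

\begin{lem}\label{construct}
Let $\Omega$ be a fixed set of $c\ge4$ affine functions on $\RR^b$ with integer coefficients, and let
$$
A=\{\xi\in\{0,1\}^b:\phi(\xi)\in\{0,1\}\text{ for all }\phi\in\Omega\}.
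$$
Suppose that $|A|\ge r$, and that any $r$ points of $A$ span $\RR^b$ affinely. Then $\gg xF(c,b+1)$ integers $n\le x$ have exactly $r$ divisors in $(y,z]$, these being pairwise inequivalent.
\end{lem}

\begin{proof}
Put $\gamma=4^{-b-2}\eps$, and let $\delta>0$ be small in terms of $\gamma$ and $\Omega$. A \emph{labelled integer} is a squarefree $a$ together with a label $\phi_p\in\Omega$ for each $p\mid a$. For $\xi\in\{0,1\}^b$, define the rational number $a(\xi)=\prod_{p\mid a}p^{\phi_p(\xi)}$. Call $a$ \emph{good} if $a\le y^\delta$, if every member of $\Omega$ is a label, and if
\be\label{isolated}
|\log(e/a(\xi))|>2\eta\qquad\text{whenever }\xi\in\{0,1\}^b,\ e\mid a,\ e\ne a(\xi).
\ee
We first show that, for a large constant $C$,
\be\label{good}
\sum_{\substack{a\text{ good}\\ \omega(a)=k}}\frac1a\gg\frac{(cL)^k}{k!}\qquad(1.9L\le k\le K-C),
\ee
where the sum is over labelled integers.

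Let $p_0$ be a large constant and $\delta_1$ a small one. Put $Y=y^{\delta_1}$ and $\ell=\sum_{p_0<p\le Y}1/p=L+O(1)$. Choose $k$ independent primes from $(p_0,Y]$, giving $p$ the probability $1/(\ell p)$. Give them independent, uniformly distributed labels, and let $a$ be their product. It suffices to show that $a$ is squarefree and good with probability at least $\frac12$.

Since $k\ll\ell$, a prime is repeated with probability at most $\frac1{10}$ if $p_0$ is large. The mean of $\log a$ is $O(\log Y)$, so $a>y^\delta$ with probability at most $\frac1{10}$ if $\delta_1$ is small. A label is missed with probability $o(1)$.

For integers $0\le u\le\log\log Y$, let $j(u)$ be the number of chosen primes with $\log p>e^{-u}\log Y$. This is a binomial variable with mean at least $1.8u-O(1)$. Markov's inequality for $0.9^{j(u)}$ shows that $j(u)<\frac32u-C_1$ has probability $O(0.9^{C_1}e^{-0.02u})$. Thus, for a suitable constant $C_1$, the inequalities
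\be\label{barrier}
j(u)\ge\tfrac32u-C_1\qquad(0\le u\le\log\log Y)
\ee
all hold with probability at least $\frac9{10}$.

Suppose that $a$ is squarefree, that \eqref{barrier} holds, and that \eqref{isolated} fails for some $\xi$ and $e$. Let $p$ be the largest prime occurring in $\rho=e/a(\xi)$.

If $p\le w$, then the part of $a$ composed of primes up to $w$ lies in $\NN(C_2)$, for a constant $C_2$. A given squarefree $a_0$ divides $a$ with probability at most $(k/\ell)^{\omega(a_0)}/a_0$. By Lemma \ref{near}, this case has probability $o(1)$.

If $p>w$, define $u$ by $e^{-u-1}\log Y<\log p\le e^{-u}\log Y$. Fix $\xi$, $u$ and the position of $p$ among the $k$ primes. Condition on the labels and on the other $k-1$ primes; these determine $j(u)$. The $j(u)$ largest primes have exponent 0 in $\rho$, and each other prime has two possible exponents. So by \eqref{barrier} there are $O(2^{k-3u/2})$ possible vectors of exponents. Each confines $\log p$ to an interval of length $O(\eta)$. By \eqref{BT}, this case has probability
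$$
\ll k\sum_{u\ge0}2^{k-3u/2}\frac{\eta e^u}{\ell\log y}\ll2^{k-K}\le2^{-C}.
$$
Taking $C$ large proves \eqref{good}. Because $c\ge4$ and $K\ge2L$, summing over $k$ gives
\be\label{goodsum}
\sum_{a\text{ good}}\frac1a\gg E(cL).
\ee

We now adjoin large primes. There is a fixed open box $\mathcal T\subset\RR^{b+1}$ with the following property. For $(t_0,\ldots,t_b)\in\mathcal T$, the function $t_0+\sum_it_i\xi_i$ takes values in $(-1,1)$ on $\{0,1\}^b$, and is positive at exactly $r$ points of $A$. To obtain it, take $t_i=2^{-i-1}$ for $i\ge1$, choose $t_0$ suitably, and perturb.

Let $a$ be good. For primes $q$ and $p_i\ne p_i'$ $(1\le i\le b)$, put
$$
N=aq\prod_{i=1}^bp_ip_i',\qquad d(\xi)=a(\xi)\,q\prod_{i=1}^bp_i^{\xi_i}(p_i')^{1-\xi_i}.
$$
Since the labels are affine, we may write $\log(d(\xi)/y)=\eta(t_0+\sum_it_i\xi_i)$. First choose each $p_i'$ in $(y^{4^i\gamma},y^{4^i\gamma+\delta}]$. Then choose the $p_i$ and $q$ so that $(t_0,\ldots,t_b)\in\mathcal T$. This places each of $\log p_i$ and $\log q$ in a given interval of length $\asymp\eta$, with
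$$
\frac{\log p_i}{\log y}=4^i\gamma+O(\delta),\qquad\frac{\log q}{\log y}=1-\gamma\sum_{i=1}^b4^i+O(\delta).
$$
The constants here depend only on $\Omega$. By the lower bound in \eqref{BT}, the sum of $1/N$ over these choices is $\gg2^{-(b+1)K}/a$. Also $N\le y^{1+\eps/2}$ and $N/q<y$.

A divisor of $N$ in $(y,z]$ must be divisible by $q$. If it contains $k_i$ of the primes $p_i,p_i'$, then $\gamma\sum_i(k_i-1)4^i=O(\delta)$, which forces $k_i=1$ for all $i$. So the divisor is $d(\xi)e/a(\xi)$ for some $\xi\in\{0,1\}^b$ and $e\mid a$. By \eqref{isolated}, $e=a(\xi)$. As every label occurs, this implies $\xi\in A$. Conversely, $d(\xi)\mid N$ for every $\xi\in A$. Hence $N$ has exactly $r$ divisors in $(y,z]$, and they are pairwise inequivalent.

The integer $N$ determines $a$, $q$ and the pairs $\{p_i,p_i'\}$. Once each pair is ordered, the $r$ divisors determine each $\phi_p$ at $r$ points of $A$, and hence determine $\phi_p$. So each $N$ arises at most $2^b$ times. Finally, take $n=Nn_2\le x$ with $P^-(n_2)>z$. Since $x/N\ge2z$, there are $\gg x/(N\log y)$ choices for $n_2$. The lemma follows from \eqref{goodsum}.
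\end{proof}

\section{Proof of Theorem \ref{flat}}

Apply Lemma \ref{construct} twice. First take $b=r-1$. Let $\Omega$ consist of the functions $\phi=\sum_{i\in I}\xi_i$, for all $I\subseteq\{1,\ldots,b\}$, and their complements $1-\phi$. Then $c=2^r$, and $A$ consists of 0 and the unit vectors. By Lemma \ref{series} (ii), $F(2^r,r)\gg M_0$.

Next take $b=s$ and $\nu=\cl{\log_2t}$. Let $\Omega$ consist of
$$
0,\qquad\xi_i\quad(1\le i\le s),\qquad\xi_1+\xi_i\quad(2\le i\le s-\nu),
$$
and their complements. Then $c=\kappa_r$ and $|A|=2^{s-1}+2^\nu\ge r$. Any $r$ points of $A$ span $\RR^s$, since $r>2^{s-1}$. The two applications together give
\be\label{lower}
\min(H_r,H_r^\flat)\gg xM_r.
\ee

For the upper bound, Lemmas \ref{regular} and \ref{highrank} allow us to consider only regular $n$ with $r$ inequivalent divisors of rank $h<h_0$. Fix the space $V$, and let $c=c(V)$. The $g_i$ are distinct, so the coordinates are distinct on $V$.

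Fix a basis of $V^\perp$ made of integer vectors. If $\log\bfe\notin V$, then $\rho=\prod_ie_i^{\lambda_i}\ne1$ for some member $(\lambda_i)$ of this basis. By \eqref{dist}, $\log\rho\ll\eta$. Thus $n_0\in\NN(C)$ for a constant $C\ge r$. By Lemmas \ref{lowrank} and \ref{near}, the total number of $n$ associated with $V$ is $O(xF(c,h))$.

It remains to check that $F(c,h)\ll S_r$. If $h=s+1$, this follows from Lemma \ref{space} (iii). Otherwise $h\ge s+2$, and $\alpha>\frac{15}{16}\cdot2^h>4s\ge\kappa_r$. By Lemma \ref{series} (i),
$$
F(c,h)\ll S_r(\log y)^{c-\kappa_r-(h-s-1)\alpha\log2}.
$$
Now $\alpha\log2>\frac58\cdot2^h$. So the exponent is negative: by Lemma \ref{space} (iii) when $h=s+2$, and by $c\le2^h$ when $h\ge s+3$. \qed

\section{Proof of Theorem \ref{main}}

The lower bound is in \eqref{lower}. By Theorem \ref{flat} and Lemmas \ref{regular} and \ref{highrank}, we need only count the regular $n$ with $r$ distinct divisors in $(y,z]$, of rank $h<h_0$, for which the $g_i$ are not all distinct. If $\nu\in\{2,3\}$ of the $g_i$ coincide, then the corresponding $e_i$ show that $n_0\in\NN_\nu$. By Lemmas \ref{lowrank} and \ref{triple}, the number of such $n$ is
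\be\label{rest}
\ll xF(2^h,h)\,\eta^{\nu-1}(\log y)^\eps.
\ee
By Lemma \ref{space} (ii), the $g_i$ take at most $2^{h-1}$ values. Recall also that $\alpha>\frac{15}{16}\cdot2^h$. We bound $F$ by Lemma \ref{series} (i).

If $h\ge3$, then $\beta>4.19$. With $\nu=2$, and $F(2^h,h)\le F(8,3)$, the bound \eqref{rest} is $\ll x\eta^4(\log y)^{4+\eps}\le x\eta^3$.

If $h=2$, then $r\ge3$, $\alpha>\frac{15}4$ and $\beta>1.59$. For $r\ge5$ we may take $\nu=3$, and \eqref{rest} is $\ll x\eta^4(\log y)^{1+\eps}\le x\eta^3$. For $r=3,4$ we take $\nu=2$ and obtain $x\eta^3(\log y)^{1+\eps}$. This is $O(xM_r)$. Indeed, if $\alpha\ge6$, then $M_r\ge F(6,3)\asymp\eta^3(\log y)^2$. If $\frac{15}4\le\alpha\le6$, then $Q(\alpha)\le3\beta-2$, as one sees by checking the endpoints and using the convexity of $Q$.

If $h=1$, take $\nu=\min(r,3)$. Then \eqref{rest} is $\ll x\eta^{\nu}(\log y)^\eps$. For $r=2$ this is $O(xM_2)$, because $M_2\gg\eta^2\log y$ when $\alpha\ge4$, and $Q(\alpha)\le2\beta-\frac13$ when $2\le\alpha\le4$.

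This proves the first assertion. For the second, convexity gives
$$
Q(\alpha)\le3\beta-\tfrac34\qquad(\log4-1\le\beta\le10),
$$
since $3\beta-Q(\alpha)$ is $0.772\ldots$ and $0.999\ldots$ at the two endpoints. Hence $\eta^3(\log y)^\eps\ll M_0$ for $\beta\le10$. If $\beta>10$ and $r\le4$, then $M_r\gg\eta^3(\log y)^2$. So the error term may be omitted in both cases. \qed

\medskip
The statements following Theorem \ref{main} come from Lemma \ref{series}. For instance, if $r\ge5$ and $\beta\le10$, then $\alpha<15.9$ and $S_r\le F(16,4)\ll M_0$.

\section{Proof of Theorem \ref{dioph}}

Let $\mathcal M$ be a set of integers $N\le y^{\eps/2}$, each having $r$ divisors $e_1<\cdots<e_r\le e^{\eta/2}e_1$. Consider the integers $n=Npn_2\le x$ with $y<pe_1\le e^{\eta/2}y$ and $P^-(n_2)>z$. They are distinct, and each has $r$ divisors in $(y,z]$. The lower bounds in \eqref{BT} and \eqref{rough} give
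\be\label{transfer}
H_r^*(x,y,z)\gg\frac{x\eta}{(\log y)^2}\sum_{N\in\mathcal M}\frac1N.
\ee

Suppose that $r$ subsets $I$ of $\{1,\ldots,k\}$ have the same power sums $\sum_{i\in I}i^\nu$ for $0\le\nu<j$. For large $a$, the products $\prod_{i\in I}(a+i)$ are distinct divisors of $N=(a+1)\cdots(a+k)$. By Taylor's theorem, their logarithms differ by $O(a^{-j})$. So we may let $a$ range over $[C\eta^{-1/j},2C\eta^{-1/j}]$, with $C$ a large constant, and \eqref{transfer} gives
\be\label{PTE}
H_r^*(x,y,z)\gg x\eta^{1+(k-1)/j}(\log y)^{-2}.
\ee
There are 20 five-element subsets of $\{1,\ldots,10\}$ with sum 27. They correspond to the partitions of 12 that fit in a $5\times5$ box. Taking $k=10$ and $j=2$ gives the first bound in (i).

For large $r$, take $k=\cl{3\log_2r}$ and $j=\fl{\sqrt{k/\log_2(k+1)}}\ge3$. The vector of power sums takes at most $(k+1)^{j(j+1)/2}\le2^{2k/3}$ values. So some value is taken by at least $2^{k/3}\ge r$ subsets. Since $k/j\ll\sqrt{k\log k}$ with an absolute constant, \eqref{PTE} gives the second bound in (i).

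When $\beta$ is large in terms of $r$, we have $M_r\ll\eta^{s+1}(\log y)^{3s}$. Here $s+1=6$ for $17\le r\le20$, and $s+1>\log_2r$ in general. This proves the last assertion of (i).

For (ii), given $\delta>0$, take $A>3+1/\delta$ and the corresponding $r$ and $\beta$. Suppose that a large integer $N$ has $r$ divisors in $[\sqrt N,\sqrt N+N^{1/2-\delta}]$. Define $y$ by $\eta=2N^{-\delta}$, so that $N\le(\log y)^{O(1)}$. Applying \eqref{transfer} with $\mathcal M=\{N\}$ and $x=y^3$ gives
$$
\eta^A\gg\eta^3/N\gg\eta^{3+1/\delta}.
$$
Hence $N$ is bounded in terms of $\delta$, and (ii) follows. \qed

\begin{thebibliography}{99}

\bibitem{CG} J. Cilleruelo and A. Granville, \emph{Lattice points on circles, squares in arithmetic progressions and sumsets of squares}, Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 241--262.

\bibitem{ER} P. Erd\H os and M. Rosenfeld, \emph{The factor-difference set of integers}, Acta Arith. \textbf{79} (1997), 353--359.

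\bibitem{F} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{Fsm} K. Ford, \emph{Sharp probability estimates for generalized Smirnov statistics}, Monatsh. Math. \textbf{153} (2008), 205--216.

\bibitem{FGP} K. Ford, M. R. Gabdullin and K. Pratt, \emph{Integers with many divisors in a dyadic interval}, arXiv:2611.15534.

\bibitem{FGK} K. Ford, B. Green and D. Koukoulopoulos, \emph{Equal sums in random sets and the concentration of divisors}, Invent. Math. \textbf{232} (2023), 1027--1160.

\bibitem{FT} K. Ford and G. Tenenbaum, \emph{The distribution of integers with at least two divisors in a short interval}, Q. J. Math. \textbf{58} (2007), 187--201.

\bibitem{GJ} C. Groenland and T. Johnston, \emph{Intersection sizes of linear subspaces with the hypercube}, arXiv:1810.02729.

\bibitem{KW} A. Kupavskii and S. Weltge, \emph{Binary scalar products}, arXiv:2008.07153.

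\bibitem{Le} P. Letendre, \emph{Divisors of an integer in a short interval}, arXiv:2503.12146.

\bibitem{T84} G. Tenenbaum, \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e}, Compositio Math. \textbf{51} (1984), 243--263.

\bibitem{T87} G. Tenenbaum, \emph{Un probl\`eme de probabilit\'e conditionnelle en arithm\'etique}, Acta Arith. \textbf{49} (1987), 165--187.

\bibitem{arcs} \emph{Lattice points on short arcs and divisors in short intervals}, preprint, arXiv:2612.26799.

\end{thebibliography}

\end{document}
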